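\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\mathsf d}
\newcommand{\M}{\mathsf M}
\newcommand{\U}{\mathsf U}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

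\begin{document}

\title[NLS under partial harmonic confinement]
{Global dynamics at and above the ground states for NLS under partial harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing intercritical Schr\"odinger equation on $\R^d$, $d\ge2$, with a harmonic trap in one direction. We extend the scattering/blow-up theorem of Ardila and Carles to the level of the ground states and slightly beyond. At that level we classify all solutions. Slightly above it, every solution scatters, blows up in finite time, or is trapped by the ground states, and all nine combinations of forward and backward behavior occur. We assume neither symmetry nor finite variance of the data, and we use neither uniqueness nor nondegeneracy of the ground states.
\end{abstract}

\subjclass[2020]{35Q55, 35B44, 37K45, 35P25}
\keywords{NLS; ground states; threshold solutions; blow-up; scattering}
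\maketitle

\section{Introduction}

This paper is devoted to the large time behavior of the solutions of
\begin{equation}\label{NLS}
i\partial_tu=Hu-|u|^{2\si}u,\qquad u(0)=u_0,
\end{equation}
where $H=-\partial_y^2+y^2-\Delta_z$ and $x=(y,z)\in\R\times\R^{d-1}$. Throughout,
\begin{equation}\label{range}
d\ge2,\qquad \frac2{d-1}<\si<\frac2{d-2},\qquad \omega>-1,
\end{equation}
with no upper bound on $\si$ if $d=2$. We put $r=2\si+2$ and $\alpha=(d-1)\si>2$. The energy space is $B_1=\{u\in H^1(\R^d):yu\in L^2\}$. Since $H\ge1$, it can be normed by
\[
\|u\|^2=\|\nabla u\|_{L^2}^2+\|yu\|_{L^2}^2+\omega\|u\|_{L^2}^2 .
\]
Each $u_0\in B_1$ generates a maximal solution $u\in C((-T_-,T_+);B_1)$, see \cite[Section~2]{AC}. It conserves the mass, the momentum in $z$ and the action,
\[
M(u)=\|u\|_{L^2}^2,\qquad G(u)=\IM\int\bar u\nabla_zu\,dx,\qquad S(u)=\frac12\|u\|^2-\frac1r\|u\|_{L^r}^r .
\]

A ground state is a nonzero solution $Q\in B_1$ of
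\[
HQ+\omega Q=|Q|^{2\si}Q
\]
with least action. Let $\G$ be the set of all ground states, $\beta$ their action, and $\dd(u)=\inf_{Q\in\G}\|u-Q\|$.

\begin{definition}
In positive time, a solution $u$ \emph{scatters} if $T_+=\infty$ and $e^{itH}u(t)$ has a limit in $B_1$ as $t\to+\infty$. It \emph{blows up} if $T_+<\infty$. It is \emph{$\delta$-trapped} if $T_+=\infty$ and $\dd(u(t))<\delta$ for all large $t$. The definitions in negative time are symmetric.
\end{definition}

The virial functional in the free directions is
\[
P(u)=\|\nabla_zu\|_{L^2}^2-\frac\alpha r\|u\|_{L^r}^r,
\]
a positive multiple of the one in \cite{AC}. Ardila and Carles \cite{AC} treated data with $S(u_0)<\beta$, for $\si\ge\frac12$ and $\omega>0$. They proved that the solution scatters if $P(u_0)\ge0$, and that it is unbounded in $B_1$, in finite or infinite time, if $P(u_0)<0$. Liu, Ma, Song and Zheng \cite{LMSZ} removed the condition $\si\ge\frac12$. Both results require the strict inequality $S(u_0)<\beta$.

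Our first theorem includes the level $S=\beta$. We set
\[
\K^+=\{S\le\beta,\ P>0\}\cup\{0\},\qquad \K^-=\{S\le\beta,\ P<0\}.
\]
By Lemma~\ref{var}, the set $\{S\le\beta\}$ is the disjoint union of the invariant sets $\K^+$, $\G$ and $\K^-$.

\begin{theorem}\label{Th1}
Assume \eqref{range}. For every $Q\in\G$ there are solutions $Q^\pm$ of \eqref{NLS}, with values in $\K^\pm$, such that for some $c>0$
\[
\|Q^\pm(t)-e^{i\omega t}Q\|\lesssim e^{-ct},\qquad t\ge0 .
\]
In negative time, $Q^+$ scatters and $Q^-$ blows up. Moreover, up to a constant phase, time translation and time reversal, the following holds.
\begin{enumerate}
\item[(i)] If $u_0\in\K^+$, then $u$ scatters in both time directions, or $u=Q^+$ for some $Q\in\G$.
\item[(ii)] If $u_0\in\K^-$, then $u$ blows up in finite time in both time directions, or $u=Q^-$ for some $Q\in\G$.
\end{enumerate}
\end{theorem}

Our second theorem goes above the ground states.

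\begin{theorem}\label{Th2}
Assume \eqref{range}. For every sufficiently small $\delta>0$ there is $\eps>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $u_0\in B_1$ and $S(u_0)<\beta+\eps$. In each time direction exactly one of the following holds: $u$ scatters, $u$ blows up in finite time, or $u$ is $\delta$-trapped.
\item[(ii)] Every $Q\in\G$ has a neighborhood in which the data that are $\delta$-trapped in positive time form a Lipschitz graph over a closed real hyperplane of $B_1$. In positive time, the data on one side of this graph scatter and those on the other side blow up.
\item[(iii)] Every neighborhood of every $Q\in\G$ contains data for each of the nine combinations of behavior in positive and negative time.
\end{enumerate}
\end{theorem}

\begin{remark}
When $S(u_0)>\beta$, we do not determine the asymptotics of trapped solutions. The endpoint values of $\si$ in \eqref{range} are not treated.
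\end{remark}

For the equation without potential, threshold solutions were classified by Duyckaerts--Merle \cite{DM}, Duyckaerts--Roudenko \cite{DR} and Campos--Farah--Roudenko \cite{CFR}; see Gustafson--Inui \cite{GI} for blow-up or grow-up with infinite variance. The nine-set picture is due to Nakanishi--Schlag \cite{NS}, for radial solutions of the cubic equation on $\R^3$. These works modulate around a unique and nondegenerate ground state. We use instead the inequality $\|S'(u)\|_*\lesssim|P(u)|$, valid when $S(u)\le\beta$, which is in the spirit of an inequality of Banica \cite{Ba}. We combine it with invariant cones, as in Bates--Jones \cite{BJ}. The scattering part follows the scheme of Kenig--Merle \cite{KM}, as does \cite{AC}, with an interaction virial of the type used by Dodson--Murphy \cite{DoM}.

The main difficulty is on the side $P<0$. A solution leaving $\G$ must be prevented from coming back, although it may become very large and concentrate far from the origin. The localized virial argument of Du--Wu--Zhang \cite{DWZ} needs a bound in $B_1$. Without potential, Yang \cite{Yang} and Liu--Yang \cite{LY} recently proved finite time blow-up below the ground state for general data when $\si\le\frac2{d-1}$, a range disjoint from \eqref{range}. Our substitute is Proposition~\ref{key}, an estimate on the time integral of the stress tensor. Behind it is the principle that a divergence-free tensor of rank at least two cannot concentrate on a set of dimension less than two \cite{ADHR}. We make this quantitative with the heat flow, a tool also used by Gennaioli--Rindler \cite{GR} to study such concentrations.

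\subsection*{Organization of the paper}
Sections~\ref{S:str} and~\ref{S:var} contain the Strichartz and variational estimates. Section~\ref{S:loc} describes the flow near $\G$. Blow-up is treated in Section~\ref{S:blow} and scattering in Section~\ref{S:scat}. The two theorems are proved in Section~\ref{S:main}.

\subsection*{Notations}
We write $\la v,w\ra=\RE\int v\bar w$, $\|\cdot\|_*$ for the norm of the dual space $B_{-1}$, $B(Q,\rho)$ for balls in $B_1$, and $a_\pm=\max(\pm a,0)$. We set $F(u)=|u|^{2\si}u$ and $\kappa(u)=\|S'(u)\|_*$. From now on we replace $u$ by $e^{-i\omega t}u$, so the equation reads
\begin{equation}\label{eq}
i\partial_tu=S'(u)=(H+\omega)u-F(u)
\end{equation}
and ground states are stationary. Time reversal is $u(t)\mapsto\bar u(-t)$. Translations in space are always in $z$. Constants may depend on $d,\si,\omega$.

\section{Strichartz estimates and scattering}\label{S:str}

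\subsection{Local theory}
We use the standard consequences of the local Strichartz estimates (see \cite[Section~2]{AC} and \cite{Caz}): the flow is continuous in $B_1$, and uniqueness holds in $L^\infty(I;B_1)$. By uniqueness and the Arzel\`a--Ascoli theorem, the flow is also \emph{weakly continuous}. This means that if solutions $u_k$ are bounded in $L^\infty(I;B_1)$, with $I\ni0$ compact, and $u_k(0)\rightharpoonup u_0$, then $u$ exists on $I$, $u_k(t)\rightharpoonup u(t)$ for $t\in I$, and $u_k\to u$ in $C(I;L^r_{\rm loc})$.

With $j=\IM(\bar u\nabla u)$, $\mathsf A=\RE(\nabla\bar u\otimes\nabla u)$ and $f=\frac\si r|u|^r$, solutions obey the local conservation laws
\begin{equation}\label{cons}
\partial_t|u|^2=-2\Div j,\qquad
\partial_tj=-2\Div(\mathsf A-f\Id)+\tfrac12\nabla\Delta|u|^2-|u|^2\nabla(y^2)
\end{equation}
in the sense of distributions.

\subsection{Scattering}
As in \cite{AC}, let $I_\gamma=\pi[\gamma-1,\gamma+1)$ for $\gamma\in\mathbb Z$, and
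\[
p_0=\frac{2r}\alpha,\qquad p=\frac{2\si r}{r-\alpha},\qquad q=\frac{2\si r}{r-d\si}.
\]
Then $2<p_0<r<p<q<\infty$. We use the spaces
\[
\X=\ell^{p_0}_\gamma L^q(I_\gamma;L^r),\qquad \Y=\ell^{p_0'}_\gamma L^{q/(2\si+1)}(I_\gamma;L^{r'}),
\]
and their restrictions $\X(I)$, $\Y(I)$ to a time interval. We have
\begin{equation}\label{str}
\|e^{-itH}\varphi\|_\X\lesssim\|\varphi\|,\qquad
\Big\|\int_{t_0}^te^{-i(t-s)H}g(s)\,ds\Big\|_\X\lesssim\|g\|_\Y .
\end{equation}
The first bound is established in the proof of \cite[Lemma~2.7]{AC}. For the second, Mehler's formula gives
\[
\|e^{-itH}\|_{L^{r'}\to L^r}\lesssim(1+|t|)^{-\alpha/r}\dist(t,\tfrac\pi2\mathbb Z)^{-d\si/r},
\]
and one applies the Hardy--Littlewood--Sobolev inequality in $t$ and then in $\gamma$. By H\"older's inequality,
\begin{equation}\label{hol}
\begin{gathered}
\||v|^{2\si}w\|_\Y\le\|v\|_{\ell^pL^qL^r}^{2\si}\|w\|_\X,\\
\|v\|_{\ell^pL^qL^r}\lesssim\min\big(\|v\|_\X,\ \|v\|_\X^{p_0/p}\|v\|_{L^\infty L^r}^{1-p_0/p}\big).
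\end{gathered}
\end{equation}

\begin{lemma}\label{pert}
Let $u$ solve \eqref{eq}.
\begin{enumerate}
\item[(i)] It scatters in positive time if and only if $\|u\|_{\X([0,T_+))}<\infty$, and then $\|u(t)\|_{L^r}\to0$. For small data, $\|u\|_{\X(\R)}\lesssim\|u_0\|$.
\item[(ii)] Let $\tilde u$ solve \eqref{eq} on $I\ni0$ up to an error $g$, with $\|\tilde u\|_{\X(I)}\le L$. If $\|g\|_{\Y(I)}+\|u_0-\tilde u(0)\|$ is small enough in terms of $L$, then $u$ exists on $I$ and $\|u\|_{\X(I)}\le L+1$.
\item[(iii)] For each $L$ there are $c_L,C_L>0$ such that, if $\|u(t)\|\le L$ and $\|u(t)\|_{L^r}\le c_L$ on $I$, then $\|u\|_{\X(I)}\le C_L$.
\end{enumerate}
In particular, the set $\mathcal S$ of data that scatter in positive time is open.
\end{lemma}

\begin{proof}
Since $\X\subset\ell^pL^qL^r$, the proof of \cite[Lemma~2.6]{AC} shows that a finite $\X$ norm gives a bound in $B_1$, and scattering. The decay in $L^r$ follows from \cite[Lemma~2.4]{AC}. The rest of (i), and (iii), follow from \eqref{str}, \eqref{hol} and a continuity argument.

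For (ii), note that $\sum_i\|\tilde u\|_{\X(J_i)}^q\le L^q$ for disjoint intervals $J_i\subset I$, because $p_0\le q$. So we can cut $I\cap[0,\infty)$ into a number of intervals $[t_i,t_{i+1}]$, depending only on $L$, on which $\tilde u$ is small in $\X$. Let $\eta$ be the small quantity in (ii) and $x_i=\|u-\tilde u\|_{\X([0,t_i])}$. Then \eqref{str} and \eqref{hol} give
\[
x_{i+1}\le C\eta+C_Lx_i+\tfrac12x_{i+1}+Cx_{i+1}^{2\si+1},
\]
and we conclude by induction and continuity. Negative times are treated in the same way.
\end{proof}

\section{Variational estimates}\label{S:var}

Let $I(u)=\|u\|^2-\|u\|_{L^r}^r=rS(u)-\si\|u\|^2$ be the Nehari functional. Define $N>0$ by writing the sharp Sobolev inequality on $B_1$ as
\begin{equation}\label{sob}
\|u\|_{L^r}^r/N\le(\|u\|^2/N)^{r/2}.
\end{equation}
In particular,
\begin{equation}\label{coer}
S(u)\ge\tfrac\si r\|u\|^2\quad\text{if }\|u\|^2\le N .
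\end{equation}
A bounded sequence in $B_1$ that does not tend to $0$ in $L^r$ has a nonzero weak limit after translation and extraction (\cite[Lemma~3.4]{BBJV}, \cite[Section~3]{AC}). By the Brezis--Lieb lemma, normalized optimizing sequences for \eqref{sob} are therefore precompact up to translations. Consequently
\[
\beta=\tfrac\si rN=\inf\{S(u):u\ne0,\ I(u)=0\},\qquad \G=\{u:\|u\|^2=\|u\|_{L^r}^r=N\},
\]
the set $\G$ is compact up to translations, and
\begin{equation}\label{comp}
\|u_k\|^2\to N,\quad\limsup S(u_k)\le\beta\quad\Longrightarrow\quad\dd(u_k)\to0 .
\end{equation}
By standard elliptic theory, each ground state $Q$ is a constant phase times a positive function, $z\cdot\nabla_zQ\in B_1$, $|z|(|Q|+|\nabla Q|)\in L^2$, and $P(Q)=0$. Also, the inclusion of $\G$ in $L^\infty$ is continuous.

We shall need the functional
\[
J(u)=S(u)-\frac12P(u)=\frac12\int\Big(|\partial_yu|^2+(y^2+\omega)|u|^2+\frac{\alpha-2}r|u|^r\Big)dx .
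\]

\begin{lemma}\label{var}
\begin{enumerate}
\item[(i)] The sets $\K^+$, $\G$, $\K^-$ are the subsets of $\{S\le\beta\}$ on which $\|u\|^2<N$, $\|u\|^2=N$, $\|u\|^2>N$, respectively. They are invariant under the flow, and $\|u\|_{L^r}^r>N$ on $\K^-$.
\item[(ii)] If $\|u\|\le L$ and $\|u\|_{L^r}\ge1/L$, then
\[
S(u)\ge\beta-C_LP(u)^2,\qquad J(u)\ge\beta-C_LP(u)_+ .
\]
If in addition $S(u)\le\beta$, then $\kappa(u)\le C_L|P(u)|$.
\item[(iii)] For every $\delta>0$ there is $\eps>0$ such that, if $S(u)\le\beta+\eps$ and $\dd(u)\ge\delta$, then either $\|u\|^2<N$, or $\|u\|^2>N$ and $P(u)\le-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\neq0$ let $u^\lambda(y,z)=\lambda^{(d-1)/2}u(y,\lambda z)$. Since $\alpha>2$, the function $\lambda\mapsto I(u^\lambda)$ changes sign exactly once on $(0,\infty)$, from positive to negative. At its zero $\lambda$,
\begin{equation}\label{star}
\beta\le S(u^\lambda)=S(u)+\frac{\lambda^2-1}2P(u)-\frac{g(\lambda)}r\|u\|_{L^r}^r,
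\end{equation}
where $g(\lambda)=\lambda^\alpha-1-\frac\alpha2(\lambda^2-1)\gtrsim(\lambda-1)^2$.

(i) Let $u\ne0$ and $S(u)\le\beta$. If $\lambda=1$, then $u\in\G$. Otherwise \eqref{star} gives $(\lambda-1)P(u)>0$, so $P(u)$ and $I(u)$ have the same strict sign. If $I(u)>0$, then $\si\|u\|^2<r\beta=\si N$. If $I(u)<0$, then \eqref{sob} gives $N<\|u\|^2<\|u\|_{L^r}^r$. Invariance follows because the points of $\G$ are stationary.

(ii) Here $\lambda\le C_L$, so the first two bounds follow from \eqref{star}. Using the first with $2L$ in place of $L$, we see that $\tilde S=S-\beta+C_{2L}P^2$ is nonnegative on a ball of fixed radius around $u$. Its first two derivatives are bounded there. Taylor's formula along the direction of steepest descent gives $\|\tilde S'(u)\|_*^2\lesssim_L\tilde S(u)$, whence the last bound.

(iii) If not, there are $u_k$ with $S(u_k)\le\beta+\frac1k$, $\dd(u_k)\ge\delta$ and, by \eqref{comp}, $\|u_k\|^2\ge N+c$ and $P(u_k)\ge-\frac1k$. They are bounded, since $P(u)\le\alpha S(u)-(\frac\alpha2-1)\|u\|^2$. As $\limsup I(u_k)<0$, we have $\limsup\lambda_k<1$. This contradicts \eqref{star}.
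\end{proof}

\section{Dynamics near the ground states}\label{S:loc}

\subsection{The linearized flow}
For $Q\in\G$ let $\cL=S''(Q)$, and let $\mathcal U(t)$ be the flow of $i\partial_tw=\cL w$. Since $\cL-H$ is bounded on $L^2$,
\begin{equation}\label{ell}
\|w\|\lesssim\|\cL w\|_*+\|w\|_* .
\end{equation}
Since $S$ is of class $C^2$, we also have, as $\rho\to0$,
\begin{equation}\label{C2}
\|S'(v)-S'(\tilde v)-\cL(v-\tilde v)\|_*\le o_\rho(1)\|v-\tilde v\|,\qquad v,\tilde v\in B(Q,\rho).
\end{equation}

\begin{lemma}\label{lin}
There are $\mu>0$ and $e_\pm\in B_1$ such that $-i\cL e_\pm=\pm\mu e_\pm$ and $\la\cL e_+,e_-\ra=-1$. The functionals $\ell_\pm(w)=-\la w,\cL e_\mp\ra$ satisfy $\ell_\pm(e_\pm)=1$, $\ell_\pm(e_\mp)=0$ and $\ell_+(Q)>0$. Moreover $P'(Q)(e_++e_-)\ne0$ and, with $\Pi w=w-\ell_+(w)e_+-\ell_-(w)e_-$,
\begin{equation}\label{center}
\|\mathcal U(t)\Pi w\|_{L^2}\lesssim(1+|t|)\|w\|_{L^2}.
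\end{equation}
If $Q>0$, then $e_-=\bar e_+$.
\end{lemma}

\begin{proof}
We may assume $Q>0$. For real $a,b$ we have $\cL(a+ib)=L_+a+iL_-b$, where $L_-=H+\omega-Q^{2\si}$ and $L_+=L_--2\si Q^{2\si}$. As $L_-Q=0$ and $Q>0$, the operator $L_-$ is coercive on $Q^\perp$. By Lemma~\ref{var}(ii), $\cL\ge0$ on $\ker P'(Q)$. So $\cL$ is not negative definite on any plane.

The function $\partial_\lambda Q^\lambda|_{\lambda=1}$ is orthogonal to $Q$. It is a negative direction of $L_+$, because $S(Q^\lambda)=\beta-Ng(\lambda)/r$. Following the classical argument (see \cite{Gr,DR}), set
\[
-\mu^2=\inf\{\la L_+a,a\ra:\ a\in B_1\text{ real},\ a\perp Q,\ \la L_-^{-1}a,a\ra=1\}<0 .
\]
On $Q^\perp$ we have $\|a\|^2\le2\la L_+a,a\ra+C\la L_-^{-1}a,a\ra$. So the infimum is finite, and it is attained because both forms are weakly lower semicontinuous. For a minimizer $a$, the function $b=-L_+a/\mu$ lies in $\mu L_-^{-1}a+\R Q\subset B_1$. Hence $e_\pm=a\pm ib$ are eigenfunctions. They satisfy $\la\cL e_\pm,e_\pm\ra=0$ and $\la\cL e_+,e_-\ra=2\la L_+a,a\ra<0$, so they can be normalized as stated. Both $a$ and $Q$ are negative directions of $\cL$. Therefore $P'(Q)a\ne0$ and $\ell_+(Q)=-\la\cL Q,a\ra\ne0$. We choose the sign of $a$ so that $\ell_+(Q)>0$.

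The range of $\Pi$ is invariant under $\mathcal U(t)$ and $\cL$-orthogonal to $e_\pm$. So $\cL\ge0$ on it, and the Cauchy--Schwarz inequality gives $\|\cL w\|_*^2\lesssim\la\cL w,w\ra$ there. The right side is conserved by $\mathcal U(t)$. Thus $w(t)=\mathcal U(t)\Pi w_0$ satisfies $\|\partial_tw\|_*=\|\cL w\|_*\lesssim\|w_0\|$, and \eqref{ell} gives $\|w(t)\|\lesssim(1+|t|)\|w_0\|$. The form $\la iv,w\ra$ is preserved by $\mathcal U(t)$, and $\la i\Pi v,w\ra=\la iv,\Pi w\ra$. By duality the same bound holds in $B_{-1}$, and interpolation gives \eqref{center}.
\end{proof}

By \eqref{center}, $\pm\mu$ are simple isolated eigenvalues, and the rest of the spectrum is purely imaginary. Hence $\mu$ and $e_\pm$ depend continuously on $Q$. By compactness, \emph{all constants in this section are uniform in $Q\in\G$}. No information on $\ker\cL$ has been used.

\subsection{Convergence to a ground state}

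\begin{lemma}\label{conv}
There are $\rho_0,\delta_0,c_1>0$ such that the following holds for every solution with $S(u)\le\beta$. We write $\kappa(t)=\kappa(u(t))$.
\begin{enumerate}
\item[(i)] If $Q\in\G$ and $u(t)\in B(Q,\rho_0)$ on $[t_1,t_2]$, then
\[
\|u(t_2)-u(t_1)\|+\int_{t_1}^{t_2}\kappa\,dt\lesssim\kappa(t_1)+\kappa(t_2).
\]
\item[(ii)] If $\dd(u(t))\le\delta_0$ for all $t\ge0$, then $\|u(t)-Q\|\lesssim e^{-c_1t}$ for some $Q\in\G$. In particular $S(u)=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda_\pm(v)=-\la S'(v),e_\mp\ra$. We claim that for $v$ near $Q$ with $S(v)\le\beta$,
\begin{equation}\label{kap}
\kappa(v)\sim|\lambda_+(v)|+|\lambda_-(v)| .
\end{equation}
Let $e=e_++e_-$. Since $P'(Q)e\ne0$, there is $\tau$ with $|\tau|\sim|P(v)|$ and $P(v+\tau e)=0$. By Lemma~\ref{var}(ii) and $\la\cL e,e\ra=-2$,
\[
0\le S(v+\tau e)-S(v)\le\tau\la S'(v),e\ra-\tau^2/2 .
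\]
So $\kappa(v)\lesssim|P(v)|\lesssim|\lambda_+(v)+\lambda_-(v)|$, which proves \eqref{kap}.

Since $\|\partial_tu\|_*=\kappa$, \eqref{ell} and \eqref{C2} give, for $t_1\le t_0\le t\le t_2$,
\begin{equation}\label{disp}
\|u(t)-u(t_0)\|\lesssim\kappa(t)+\kappa(t_0)+\int_{t_0}^t\kappa .
\end{equation}
By \eqref{eq}, $\frac d{dt}\ell_\pm(u)=\pm\mu\lambda_\pm(u)$. So \eqref{C2} yields
\[
\Big|\lambda_\pm(t)-\lambda_\pm(t_0)\mp\mu\int_{t_0}^t\lambda_\pm\Big|\le o_{\rho_0}(1)\|u(t)-u(t_0)\| .
\]
With \eqref{kap}, \eqref{disp} and Gronwall's lemma, we obtain for $0\le t-t_0\le1$
\[
\lambda_\pm(t)=e^{\pm\mu(t-t_0)}\lambda_\pm(t_0)+o_{\rho_0}(1)\kappa(t_0),\qquad\kappa(t)\sim\kappa(t_0).
\]
For small $\rho_0$, the quantity $|\lambda_+|-|\lambda_-|$ therefore increases by at least $c\int_{t_0}^{t_0+1}\kappa$ over $[t_0,t_0+1]$. Summing over unit intervals and using \eqref{disp}, we get (i).

(ii) We have $\kappa(t)\lesssim\delta_0$. If $\delta_0$ is small, (i) shows that $u$ stays in one ball $B(Q',\rho_0)$ for $t\ge0$. So $\kappa$ is integrable, and
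\[
\int_t^\infty\kappa\lesssim\kappa(t)\lesssim\int_t^{t+1}\kappa .
\]
Thus $\kappa$ decays exponentially, and by (i) $u(t)$ converges exponentially. The limit is a nonzero critical point of $S$ with action at most $\beta$, hence a ground state.
\end{proof}

\subsection{Invariant cones}
Fix $A\ge1$ so large that, for every $Q\in\G$, the cone
\[
\mathcal C_Q=\{w\in B_1:\ \|w-\ell_+(w)e_+\|_{L^2}\le A\|\ell_+(w)e_+\|_{L^2}\}
\]
contains $Q$. We measure differences in $L^2$, which only requires $F\in C^1$.

\begin{lemma}\label{cone}
There is $\delta_1\in(0,\delta_0]$ such that the following holds for every $Q\in\G$.
\begin{enumerate}
\item[(i)] Let $u,\tilde u$ be solutions that start in $B(Q,\delta_1)$ and stay within $\delta_1$ of $\G$ for all $t\ge0$. If $u(0)-\tilde u(0)\in\mathcal C_Q$, then $u=\tilde u$.
\item[(ii)] Up to time translation, at most two nonconstant solutions converge to $Q$ as $t\to-\infty$.
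\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $T$, and let $w=u-\tilde u$. If $u(0),\tilde u(0)\in B(Q,\rho)$, both solutions stay within $o_\rho(1)$ of $Q$ on $[0,T]$. The map $F':L^r\to L^{r/(2\si)}$ is continuous, so $\|i\partial_tw-\cL w\|_{L^{r'}}\le o_\rho(1)\|w\|_{L^r}$ there. The local Strichartz estimates give
\[
\|w(T)-\mathcal U(T)w(0)\|_{L^2}\le o_\rho(1)\|w(0)\|_{L^2}.
\]
By \eqref{center}, for $T$ large and then $\rho$ small, we deduce two facts.
\begin{enumerate}
\item[(a)] If $w(0)\in\mathcal C_Q$, then $\|w(T)\|_{L^2}\ge2\|w(0)\|_{L^2}$, and $w(T)\in\mathcal C_{Q'}$ for all $Q'\in\G\cap B(Q,\rho)$.
\item[(b)] If $w(T)\notin\mathcal C_Q$, then $\|w(T)\|_{L^2}\le CT\|w(0)\|_{L^2}\le e^{c_1T/2}\|w(0)\|_{L^2}$.
\end{enumerate}
On $\mathcal C_Q$ we have $\|w\|_{L^2}\lesssim|\ell_+(w)|\lesssim\|\cL w\|_*$. So \eqref{ell} and \eqref{C2} give a third fact.
\begin{enumerate}
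\item[(c)] If $v,\tilde v\in B(Q,\rho)$ and $v-\tilde v\in\mathcal C_Q$, then $\|v-\tilde v\|\le C_1\max(\dd(v),\dd(\tilde v))$.
\end{enumerate}

(i) Choose $Q_n\in\G$ with $\|u(nT)-Q_n\|\le2\delta_1$ and $Q_0=Q$. We claim that $w(nT)\in\mathcal C_{Q_n}$ and $\|w(nT)\|\le C_1\delta_1$ for all $n$. This holds for $n=0$ by (c). If it holds for $n$ and $\delta_1$ is small, then $Q_{n+1}$ and the values of both solutions at time $(n+1)T$ lie in $B(Q_n,\rho/2)$. So (a) and (c) give the claim for $n+1$. Now (a) gives $2^n\|w(0)\|_{L^2}\lesssim\delta_1$ for all $n$, so $w(0)=0$.

(ii) Suppose that $u,\tilde u$ lie in $B(Q,\rho)$ for $t\le0$ and converge to $Q$ as $t\to-\infty$, and that $\ell_+(w(0))=0$. If $w(0)\ne0$, then (a) shows that $w(-nT)\notin\mathcal C_Q$ for all $n\ge0$. By (b), $\|w(-nT)\|_{L^2}\ge e^{-c_1nT/2}\|w(0)\|_{L^2}$, which contradicts Lemma~\ref{conv}(ii). Hence $u=\tilde u$.

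Taking $\tilde u=Q$, we see that for a nonconstant $u$ the function $\ell_+(u(t)-Q)$ has a fixed strict sign near $-\infty$. It also tends to $0$. Two solutions with the same sign thus take a common value of $\ell_+$ at arbitrarily negative times, so they are time translates of each other.
\end{proof}

\section{Criteria for blow-up}\label{S:blow}

For a solution $u$ and a smooth function $\zeta:\R^d\to[0,1]$ we put
\[
\E(t)=\|u(t)\|^2+\|u(t)\|_{L^r}^r,\qquad
D_\zeta(t)=\int\zeta\Big(|\nabla u|^2-\frac\alpha r|u|^r\Big)dx,
\]
and $[\zeta]=\|\nabla\zeta\|_{L^\infty}+\|\Delta\zeta\|_{L^\infty}$. We write $g_s=e^{s\Delta}g$ for the heat flow on $\R^d$.

\subsection{An estimate for the stress tensor}
In this subsection $c\in(0,1)$ is fixed so small that
\[
c':=\tfrac2r\big(1-\si(\tfrac{d-2}2+3c)\big)>0 .
\]

\begin{proposition}\label{key}
Let $u$ be a solution on $I=[t_1,t_2]$, with $|I|\le3$ and $M(u)\le M_0$. Let $\Lambda\ge1$ satisfy
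\begin{equation}\label{hyp}
\int_I\E\,dt\le\Lambda,\qquad\E(t_1)+\E(t_2)\le\Lambda^{1+c},
\end{equation}
and put $\m=\sup\{\int\zeta_s|u(t)|^2dx:t\in I,\ 0\le s\le\Lambda\}$. Then for every $\eps\in(0,1)$,
\[
-\int_ID_\zeta\,dt\le\eps\Lambda+C_{\eps,M_0}\big(\Lambda^{1-c'}\m^{c'}+\Lambda^2[\zeta]\big).
\]
\end{proposition}

\begin{proof}
We assume $u\ne0$ and let constants depend on $M_0$. Set $s_0=\Lambda^{1-c}$, $\U=\sqrt s\,\nabla u_s$, and
\[
\mathsf T=\int_I(\mathsf A-f\Id)\,dt,\qquad
\nu=|u(t_1)|^2+\int_I\big(|\nabla u|^2+(y^2+\Lambda)|u|^2+|u|^r\big)dt .
\]
Then $|\mathsf T|\lesssim\nu$ and $\int\nu\lesssim\Lambda$. Throughout, $0<s\le s_0$.

\smallskip
\noindent\textbf{Step 1.} We claim that, pointwise in $(x,s)$,
\begin{equation}\label{Ub}
\sup_{t\in I}|\U|^2\lesssim\nu_s .
\end{equation}
H\"older's inequality for the Gaussian measure gives, for $1<a<\infty$,
\begin{equation}\label{gauss}
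|g_s|+\sqrt s|\nabla g_s|+s|\nabla^2g_s|\lesssim(|g|^a)_s^{1/a}.
\end{equation}
Fix a point $x_0=(y_0,z_0)$ and let $g=(y^2-y_0^2)u$ and $F=F(u)$. Then
\begin{equation}\label{us}
i\partial_tu_s+\Delta u_s=(y_0^2+\omega)u_s+g_s-F_s .
\end{equation}
Since $|y^2-y_0^2|\le2|y||y-y_0|+|y-y_0|^2$, we have at $x_0$, in the same way,
\begin{equation}\label{pot}
(|u_s|+|\U|)(|g_s|+\sqrt s|\nabla g_s|)\lesssim\sqrt s\,(|u|^2)_s^{1/2}(y^2|u|^2)_s^{1/2}+s(|u|^2)_s .
\end{equation}
The real constant $y_0^2+\omega$ does not contribute to $\partial_t|\U|^2$. Hence \eqref{gauss}--\eqref{pot} give
\[
\big|\partial_t|\U|^2\big|\lesssim\big(|\nabla u|^2+|u|^r+(y^2+s)|u|^2\big)_s .
\]
As $|\U(t_1)|^2\lesssim(|u(t_1)|^2)_s$ and $s\le\Lambda$, this proves \eqref{Ub}.

\smallskip
\noindent\textbf{Step 2.} Call $\mathsf e(x,s)\ge0$ an \emph{error} if $\int_0^{s_0}\!\int\mathsf e\,dx\frac{ds}s\lesssim\Lambda$. We claim that there is an error $\mathsf e$ such that, for all $\gamma\in(0,1)$,
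\begin{equation}\label{div}
\sqrt s\,|\Div\mathsf T_s|\le\gamma\nu_s+C_\gamma\mathsf e .
\end{equation}
By \eqref{cons},
\[
2\Div\mathsf T_s=\frac12\int_I\nabla\Delta(|u|^2)_s\,dt-\big[j_s\big]_{t_1}^{t_2}-\int_I\big(|u|^2\nabla(y^2)\big)_s\,dt .
\]
By \eqref{hyp}, the last two terms are $O(\Lambda^{(1+c)/2})$ in $L^1$. After multiplication by $\sqrt s$ they are errors, by the choice of $s_0$.

For the first term, fix $x_0$ again and set
\[
w(x)=u(x)-u_s(x_0)-\nabla u_s(x_0)\cdot(x-x_0),\qquad\Gamma(t,x_0,s)^2=s^{-1}(|w|^2)_{2s}(x_0).
\]
Plancherel's theorem gives $\int\Gamma^2dx_0\lesssim s^{-1}\int\min(1,s^2|\xi|^4)|\hat u|^2d\xi$. So $\int_I\Gamma^2dt$ is an error. We expand $|u|^2$ in terms of $w$ and the affine part. The operator $\nabla\Delta e^{s\Delta}$ annihilates quadratic polynomials, so at $x_0$
\[
\sqrt s\,\nabla\Delta(|u|^2)_s=2\sqrt s\RE(\bar u_s\nabla\Delta u_s)+O(|\nabla u_s|\Gamma+\Gamma^2).
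\]
Likewise $\sqrt s|\Delta u_s|\lesssim\Gamma$. Note that $|\nabla u_s|\Gamma\le\gamma(|\nabla u|^2)_s+\Gamma^2/\gamma$. Next, \eqref{us} gives
\begin{align*}
\RE(\bar u_s\nabla\Delta u_s)={}&\partial_t\IM(\bar u_s\nabla u_s)+\RE(\Delta\bar u_s\nabla u_s)\\
&+\RE\big(\bar u_s\nabla(g_s-F_s)-\overline{(g_s-F_s)}\,\nabla u_s\big).
\end{align*}
We multiply by $\sqrt s$ and integrate over $I$. The time derivative gives an error, like $[j_s]$ above. The next term is $O(|\nabla u_s|\Gamma)$. By \eqref{pot}, the terms with $g$ are $O(\sqrt{s\Lambda}+s)$ in $L^1$, so they are errors.

It remains to treat the terms with $F$. By Jensen's inequality, $|u_s|^r$ and $|F_s|^{r'}$ are at most $(|u|^r)_s$. Hence $|u_s|^2|F_s|^{2-r'}\le(|u|^r)_s$, and almost everywhere
\[
|F_s||\U|+\sqrt s|u_s||\nabla F_s|\le\gamma(|u|^r)_s+C_\gamma\big(|\U|^r+s|F_s|^{r'-2}|\nabla F_s|^2\big).
\]
Finally we have the Littlewood--Paley--Stein inequalities
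\[
\int_0^\infty\!\!\int|\U|^rdx\frac{ds}s\lesssim\|u\|_{L^r}^r,\qquad
\int_0^\infty\!\!\int|F_s|^{r'-2}|\nabla F_s|^2dx\,ds\lesssim\|F\|_{L^{r'}}^{r'}=\|u\|_{L^r}^r .
\]
The first follows by interpolation between the exponents $2$ and $\infty$, and the second by differentiating $\int|F_s|^{r'}dx$ in $s$. This proves \eqref{div}.

\smallskip
\noindent\textbf{Step 3.} We introduce an almost monotone quantity. Let
\[
h=\int_I\Big(\frac\alpha r\big((|u|^r)_s-|u_s|^r\big)-(|\nabla u|^2)_s\Big)dt,\qquad\varrho=(\partial_s-\Delta)h .
\]
By convexity of $|\cdot|^r$,
\begin{equation}\label{src}
0\le\varrho\lesssim\frac1s\int_I|u_s|^{r-2}|\U|^2dt,\qquad\int_0^\infty\!\!\int\varrho\,dx\,ds\lesssim\Lambda .
\end{equation}
The functions $m=h/\nu_s$ and $\M=\mathsf T_s/\nu_s$ are bounded, and
\[
(\partial_s-\Delta)(\nu_s|\M|^2)=-2\nu_s|\nabla\M|^2,\qquad(\partial_s-\Delta)(\nu_sm^2)=2m\varrho-2\nu_s|\nabla m|^2 .
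\]
So $s\nu_s(|\nabla\M|^2+|\nabla m|^2)$ is an error, and we add it to $\mathsf e$.

Let $k=\frac{d-2}2+c$ and $\theta(s)=C\Lambda s_0^{k-d/2}s^{-k}$, with $C$ so large that $\nu_{s_0}\le\theta(s_0)$ everywhere. Set $Y=\log(\nu_s/\theta(s))$ and $v=\sqrt s\,\nabla Y$. Since $e^{|x|^2/4s}\nu_s$ is log-convex,
\begin{equation}\label{LiYau}
\sqrt s\,\nabla v\ge-\tfrac12\Id .
\end{equation}
For a parameter $0<\delta\le\gamma$, define
\[
\Phi(m)=(m-\eps)_+^3,\qquad\Psi(Y)=\frac1{1+e^{\delta Y}},\qquad\mathsf B(s)=\int\zeta\nu_s\Phi(m)\Psi(Y)\,dx .
\]
We have $\Phi'^2\lesssim\Phi$, $0<-\Psi'\le\delta$ and $|\Psi''|\le\delta|\Psi'|$. Also $\mathsf B(s)\lesssim\int h_+\,dx\to0$ as $s\to0$.

Put $W=\Phi(m)|\Psi'(Y)|$ and $\mathcal D=\partial_s-\Delta-2\nabla Y\cdot\nabla$. Then $(\partial_s-\Delta)(\nu_s\Theta)=\nu_s\mathcal D\Theta$ for any $\Theta$. Moreover $\mathcal Dm=\varrho/\nu_s$ and $s\mathcal DY=k-|v|^2$. The chain rule and $\Phi''\ge0$ give
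\begin{equation}\label{bell}
s\mathcal D(\Phi\Psi)\le Cs\Psi\varrho/\nu_s+W\big((1+\delta)|v|^2-k\big)+2\Phi'|\Psi'|\sqrt s|\nabla m||v| .
\end{equation}
The last term satisfies
\begin{equation}\label{cross}
2\Phi'|\Psi'|\sqrt s|\nabla m||v|\le\gamma W|v|^2+C_\gamma\delta\,\mathsf e/\nu_s .
\end{equation}
The integrations by parts in this step and the next are justified because, for fixed $s$, the function $\nu_s(|v|^2+|\nabla v|+|\nabla\M|^2+|\nabla m|^2)$ is $O(\nu_{2s})$.

\smallskip
\noindent\textbf{Step 4.} We show that, up to errors, $|v|^2$ is smaller than $k$ on average against $\zeta\nu_sW$. At a point where $W\ne0$ we have $m>\eps$, and therefore
\[
\tr\int_I\mathsf A_s\,dt\le(d-1)\int_If_s\,dt-\eps\nu_s .
\]
The second smallest eigenvalue of a nonnegative symmetric $d\times d$ matrix is at most its trace divided by $d-1$. So $\M$ has two eigenvalues below $-\eps/d$ at such a point. Let $\mathsf E=\M(\M^2+\eps_1\Id)^{-1/2}$, with $\eps_1=\eps_1(\eps)>0$ small. Then $\mathsf E^2\le\Id$, and $\tr\mathsf E^2\ge2-c$ where $W\ne0$.

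Consider the vector field
\[
X=v-\mathsf E\,n(\mathsf Ev),\qquad n(\xi)=\frac\xi{\sqrt{1+|\xi|^2}} .
\]
The symmetric matrix $n'(\xi)$ satisfies $0\le n'\le\Id$ and $|n'(\xi)-\Id|\lesssim|\xi|$. Hence $X$, viewed as a function of $(v,\M)$, satisfies
\begin{gather*}
\partial_vX\ge0,\qquad|X|\le|v|,\qquad|\partial_\M X|\le C_\eps|v|,\\
\tr\partial_vX\le d-\tr\mathsf E^2+C_\eps|\M v|,\qquad|v|^2\le X\cdot v+C_\eps|\M v| .
\end{gather*}
By \eqref{LiYau}, where $W\neq0$,
\[
-\sqrt s\Div X\le k-\tfrac c2+C_\eps|\M v|+C_\eps\sqrt s|\nabla\M||v| .
\]
Since $\nu_sv=\sqrt s\nabla\nu_s$, an integration by parts yields
\begin{align*}
\int\zeta\nu_sW|v|^2\le{}&\int\zeta\nu_sW\Big(k-\frac c2+C_\eps|\M v|+C_\eps\sqrt s|\nabla\M||v|\Big)\\
&+\sqrt s\int\nu_s|\nabla(\zeta W)||v| .
\end{align*}
By \eqref{div} and the identity $\Div\mathsf T_s=\M\nabla\nu_s+\nu_s\Div\M$,
\[
|\M v|\le2\gamma+C_\gamma\mathsf e/\nu_s,\qquad\sqrt s|\nabla\M||v|\le\gamma|v|^2+C_\gamma\mathsf e/\nu_s .
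\]
By \eqref{cross}, $\sqrt s|\nabla W||v|\le2\gamma W|v|^2+C_\gamma\delta\,\mathsf e/\nu_s$. Also $W\lesssim\delta$ and $\int\nu_s|v|\lesssim\Lambda$. Fixing $\gamma=\gamma(\eps)$ small, we conclude that
\[
\int\zeta\nu_sW\big((1+2\gamma)|v|^2-k\big)dx\le C_\eps\delta\int\mathsf e\,dx+C\sqrt s\,\Lambda[\zeta].
\]
Now $\mathsf B'=\int\zeta\nu_s\mathcal D(\Phi\Psi)+\int(\Delta\zeta)\nu_s\Phi\Psi$. Using \eqref{bell} and \eqref{cross} and integrating in $s$, we get
\begin{equation}\label{Bs0}
\mathsf B(s_0)\le C_\eps\delta\Lambda+C\Lambda^2[\zeta]+C\int_0^{s_0}\!\!\int\zeta\Psi\varrho\,dx\,ds .
\end{equation}
We fix $\delta$ so that $C_\eps\delta\le\eps^3$.

\smallskip
\noindent\textbf{Step 5.} Conclusion. Choose $K$ with $K^{-\delta}\le\eps^3$. On the region $\nu_s>K\theta$ we have $\Psi\le\eps^3$, so by \eqref{src} this region contributes $O(\eps^3\Lambda)$ to the last term of \eqref{Bs0}. On its complement, $|\U|^2\lesssim K\theta$ by \eqref{Ub}. Moreover $\int_I\int\zeta|\U|^2\lesssim\min(s\Lambda,\m)$. By \eqref{src} and H\"older's inequality, the complement contributes at most
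\begin{align*}
C_\eps\Lambda^{1-\frac2r}\int_0^\infty\big(\theta(s)^\si\min(s\Lambda,\m)\big)^{\frac2r}\frac{ds}s
&\le C_\eps\Lambda^{1-\frac2r}\Big(\big(\Lambda^{1+k}s_0^{k-d/2}\big)^\si\m^{1-k\si}\Big)^{\frac2r}\\
&\le C_\eps\Lambda^{1-c'}\m^{c'} .
\end{align*}
Here we used $0<k\si<1$, $\Lambda^{1+k}s_0^{k-d/2}\le\Lambda^{\frac{d-2}2+3c}$ and $\m\le M_0$.

At $s=s_0$ we have $\Psi\ge\frac12$. Since $m\le2\eps+\eps^{-2}\Phi(m)$,
\[
\int\zeta h(x,s_0)\,dx\le C\eps\Lambda+2\eps^{-2}\mathsf B(s_0)\le C\eps\Lambda+C_\eps\big(\Lambda^{1-c'}\m^{c'}+\Lambda^2[\zeta]\big).
\]
Finally, $\|\zeta_{s_0}-\zeta\|_{L^\infty}\le\Lambda[\zeta]$ and $\|u_{s_0}\|_{L^\infty}\lesssim1$. So the left side is at least $-\int_ID_\zeta\,dt-C\Lambda^2[\zeta]-C\m$. Renaming $\eps$ completes the proof.
\end{proof}

\begin{lemma}\label{avg}
Let $u$ be a solution with $T_+=\infty$ and $\|u_0\|\le L$.
\begin{enumerate}
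\item[(i)] For all $t\ge0$, $\int_t^{t+1}\E\le C_L$.
\item[(ii)] For every $\eta>0$ there is $\eta'=\eta'(\eta,L)>0$ such that, if $T>0$ and $[\zeta]+\sup_{[0,T]}\int\zeta|u|^2\le\eta'$, then
\[
\int_0^T(T-t)D_\zeta(t)\,dt\ge-\eta(1+T)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\frac\alpha r\|u\|_{L^r}^r=\frac\alpha2\|u\|^2-\alpha S(u)$ and $\alpha>2$, we have $\E\le-CD_1+C_L$. For $0\le\rho\le1$ let $I_\rho=[(t-\rho)_+,t+1+\rho]$ and $\Lambda(\rho)=1+\int_{I_\rho}\E$. If \eqref{hyp} holds on $I_\rho$ with $\Lambda=\Lambda(\rho)$ for some $\rho$, then Proposition~\ref{key} with $\zeta=1$ gives $\Lambda(\rho)\le C_L$. Otherwise $\Lambda'+\E(0)\ge\Lambda^{1+c}$ almost everywhere on $[0,1]$. Since $\Lambda(1)<\infty$, this also forces $\Lambda(0)\le C_L$.

(ii) By (i), choose $t_0=0$ and $t_n\in[2n,2n+1]$ with $\E(t_n)\le C_L$. Let $\Lambda$ be large in terms of $L$, and let $t\in[t_n,t_{n+1}]\cap[0,T]$ satisfy $\E(t)\le\Lambda/2$. Apply Proposition~\ref{key}, with $\eps=\Lambda^{-2}$, on $[t_0,t_1],\dots,[t_{n-1},t_n]$ and $[t_n,t]$. Since $\m\le C_L\Lambda\eta'$, for small $\eta'$ we get $\int_0^tD_\zeta\ge-2(1+T)/\Lambda$. By (i), the remaining times $t\le T$ have measure at most $C_L(1+T)/\Lambda$, and for them $|\int_0^tD_\zeta|\le C_L(1+T)$. Integrating in $t$ gives the lower bound $-C_L(1+T)^2/\Lambda$.
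\end{proof}

\subsection{The localized virial inequality}
Given $\eta\in(0,1)$, fix a radial nonincreasing $\chi\in C_c^\infty(\R^{d-1})$, equal to $1$ on the unit ball, with $|z||\nabla\chi|\le\eta$. Let $\chi_R=\chi(\cdot/R)$ and define $\phi_R$ by $\nabla\phi_R=\chi_R^2z$ and $\phi_R(0)=0$. Then $|\nabla\phi_R|^2\le2\phi_R\le\min(|z|^2,C_\eta R^2)$. Put $V_R(t)=\int\phi_R(z)|u|^2dx$.

\begin{lemma}\label{vir}
There are $c_2,C_2>0$, depending only on $d,\si,\omega$, with the following property. For all $L$ and $\eta$ there is $\tau>0$ such that, if
\begin{gather*}
T_+=\infty,\qquad\|u_0\|\le L,\qquad S(u)\le\beta+1,\qquad\|u(t)\|_{L^r}^r\ge N/2\ \text{ on }[0,T],\\
R\ge1/\tau,\qquad T\le\tau R,\qquad\int_{|z|>R/2}|u_0|^2\le\tau,
\end{gather*}
then, with $P=P(u(t))$,
\begin{align*}
0\le{}&V_R(0)+TV_R'(0)+C_L\eta(1+T)^2\\
&+\int_0^T(T-t)\big(C_2P_++C_2(S(u)-\beta)_+-c_2P_-\big)dt .
\end{align*}
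\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $\tau\to0$ with $L$ and $\eta$ fixed. By \eqref{cons} and Lemma~\ref{avg}(i),
\begin{equation}\label{ext}
\int_{|z|>R}|u(t)|^2\le\tau+C_L(1+t)/R=o(1),\qquad0\le t\le T .
\end{equation}
Let $b=\chi_R^2$, $\zeta=1-b$ and $Z=\frac1r\int\zeta|u|^r$. Let $P_b$ and $J_b$ be the integrals defining $P$ and $J$, with the weight $b$ inserted. By \eqref{cons},
\begin{equation}\label{V2}
V_R''\le4P_b+C\eta\E+o(1).
\end{equation}
We have $P_b\le P+\alpha Z$. Since $P=2S-2J$, we also have
\[
P_b+D_\zeta=P+\int\zeta|\partial_yu|^2\le2S-2J_b-(\alpha-2)Z+o(1).
\]
Take the convex combination of these two bounds with weights $\vartheta=\frac{\alpha-2}{4\alpha}$ and $1-\vartheta$. For some $c_3>0$ we get
\begin{equation}\label{Pb}
P_b+(1-\vartheta)D_\zeta\le\vartheta P+2(1-\vartheta)(S-J_b-c_3Z)+o(1).
\end{equation}

We claim that $J_b+c_3Z\ge\beta-CP_+-o(1)$, with $C$ independent of $L$ and $\eta$. We may assume $J_b+c_3Z\le\beta$. The quadratic part of $J_b$ is nonnegative, because $b$ depends only on $z$. So $\|u\|_{L^r}$, and hence $\|u\|$, is bounded independently of $L$. By \eqref{ext} and interpolation, $\int_{|z|>R}|u|^r=o(1)$. Therefore $\|\chi_Ru\|_{L^r}^r\ge N/4$ and $P(\chi_Ru)\le P+o(1)$. As $J(\chi_Ru)\le J_b$, the claim follows from Lemma~\ref{var}(ii).

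Insert the claim and \eqref{Pb} into \eqref{V2}, integrate twice, and use Lemma~\ref{avg} and $V_R(T)\ge0$.
\end{proof}

Let $\mathcal B$ be the \emph{interior} of the set of data that blow up in positive time.

\begin{proposition}\label{blow}
\begin{enumerate}
\item[(i)] For every $\eps_1>0$ there is $\eps>0$ such that, if $S(u)\le\beta+\eps$, and $\|u(t)\|^2\ge N$ and $P(u(t))\le-\eps_1$ on $[0,T_+)$, then $T_+<\infty$.
\item[(ii)] If a solution $U$ in $\K^-$ converges to a ground state as $t\to-\infty$, then $U(0)\in\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\|u\|^2\ge N$ and $S(u)\le\beta+\eps$ imply $\|u\|_{L^r}^r\ge N-r\eps$.

(i) Take $\eps\le\min(1,\frac N{2r},\frac{c_2\eps_1}{2C_2})$ and suppose $T_+=\infty$. Choose $\eta$ small in terms of $\eps_1$ and $\|u_0\|$, and apply Lemma~\ref{vir} with $T=\tau R$. As $R\to\infty$, dominated convergence gives $V_R(0)=o(R^2)$ and $V_R'(0)=o(R)$. We obtain $0\le o(R^2)-c_2\eps_1\tau^2R^2/8$, which is false for large $R$.

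(ii) Let $Q$ be the limit and $w=U-Q$. By Lemma~\ref{conv}(ii), $\|w(t)\|\lesssim e^{c_1t}$ for $t\le0$. We have $\IM(\bar U\nabla_zU)=\IM(\bar U\nabla_zw+\bar w\nabla_zQ)$. So the localized variance of $U$ satisfies
\[
|V_R'|\lesssim\|w\|(1+V_R^{1/2}),\qquad V_R(-\infty)\lesssim1,
\]
uniformly in $R$. Hence $V=\frac12\|zU\|_{L^2}^2$ is bounded for $t\le0$, and $V'\to0$ as $t\to-\infty$. Since $V''=4P(U)<0$, we have $V'(0)<0$. Fix $T$ with $V(0)+TV'(0)\le-1$.

Suppose that $u_k(0)\to U(0)$ and that each $u_k$ is global in positive time. Then $S(u_k)\to\beta$. We claim that $P(u_k)_+\to0$ uniformly on $[0,T]$, and that $\|u_k\|_{L^r}^r\ge N/2$ there for large $k$. As long as $\|u_k(t)\|^2\ge N$, this follows from Lemma~\ref{var}(iii), because $P$ vanishes on $\G$. At the first time when $\|u_k\|^2=N$, if there is one, $\dd(u_k)=o(1)$ by \eqref{comp}. By continuity of the flow and compactness of $\G$, $\dd(u_k)$ then remains $o(1)$ for a time $T$. This proves the claim.

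Apply Lemma~\ref{vir} to $u_k$, let $k\to\infty$, and then let $R\to\infty$. We get $0\le-1+C_L\eta(1+T)^2$, which is false for small $\eta$.
\end{proof}

\section{Proof of the scattering result}\label{S:scat}

\subsection{Compactness}
Let $\tau_c$ be the supremum of those $\tau<\beta$ for which the solutions in $\K^+$ with action at most $\tau$ are bounded in $\X(\R)$. By \eqref{coer} and Lemma~\ref{pert}(i), $0<\tau_c\le\beta$. Let $c_0$ be the constant $c_L$ of Lemma~\ref{pert}(iii) for $L^2=N$.

\begin{lemma}\label{PS}
Suppose that $\|\varphi_k\|^2\le N$, $\|\varphi_k\|_{L^r}\ge c_0$ and $\limsup S(\varphi_k)\le\tau_c$. Suppose also that the $\X$ norms of the corresponding maximal solutions, which may be infinite, tend to $\infty$. Then a subsequence of $\varphi_k$ converges in $B_1$ after translations.
\end{lemma}

\begin{proof}
After translation and extraction, $\varphi_k\rightharpoonup\varphi\ne0$. Let $\psi_k=\varphi_k-\varphi$. By the Brezis--Lieb lemma,
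\[
\|\varphi_k\|^2=\|\varphi\|^2+\|\psi_k\|^2+o(1),\qquad S(\varphi_k)=S(\varphi)+S(\psi_k)+o(1).
\]
Suppose $\liminf\|\psi_k\|>0$. By \eqref{coer}, $\varphi$ and $\psi_k$ lie in $\K^+$ and have action at most some $\tau<\tau_c$, for large $k$. So the corresponding solutions $v$ and $w_k$ are bounded in $\X(\R)$. By weak continuity, $w_k\to0$ in $C_{\rm loc}(\R;L^r_{\rm loc})$. We have
\[
|F(v+w_k)-F(v)-F(w_k)|\lesssim|v|^{2\si}|w_k|+|w_k|^{2\si}|v| .
\]
Approximating $v$ in $\X$ by functions with compact support in $(t,x)$ and using \eqref{hol}, we see that the right side tends to $0$ in $\Y$. Lemma~\ref{pert}(ii) then bounds the solutions with data $\varphi_k$ in $\X(\R)$, a contradiction.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{rig}
Let $u\ne0$ be a solution in $\K^+\cup\G$ with $G(u)=0$. If $\{u(t):t\in\R\}$ is precompact up to translations, then $u_0\in\G$.
\end{lemma}

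\begin{proof}
Write $P(t)=P(u(t))\ge0$. By compactness and Lemma~\ref{var}(ii), $\kappa(t)\lesssim P(t)$. There are points $z(t)$ such that
\[
m(t,R)=\int_{|z-z(t)|>R}\big(|\nabla u|^2+|u|^2+|u|^r\big)dx
\]
tends to $0$ as $R\to\infty$, uniformly in $t$. Let $\chi(z)$ be a cutoff with bounded gradient, equal to $0$ for $|z-z(t)|\le R$ and to $1$ for $|z-z(t)|\ge R+1$. Then
\[
\la S'(u),\chi^2u\ra=\|\chi u\|^2-\int|\nabla\chi|^2|u|^2-\int\chi^2|u|^r .
\]
For large $R$ the last integral is at most $\frac12\|\chi u\|^2$. Hence
\[
m(t,R+1)\lesssim\|\chi u\|^2\lesssim\kappa(t)^2+m(t,R)-m(t,R+1).
\]
Iterating, we get $m(t,R)\lesssim P(t)^2+e^{-2cR}$ for some $c>0$. Since also $m(t,R)=o_R(1)$,
\begin{equation}\label{tail}
m(t,R)\le o_R(1)\big(P(t)+e^{-cR}\big).
\end{equation}

Let $a\in C_c^\infty(\R^{d-1})$ be even and equal to $|z|^2/2$ for $|z|\le2$, and let $a_R=R^2a(\cdot/R)$. Set $n(z)=\int|u|^2dy$ and
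\[
\mathcal M(t)=\int\nabla(a_R*n)\cdot\IM(\bar u\nabla_zu)\,dx=\la\partial_tu,(a_R*n)u\ra .
\]
The second expression gives $|\mathcal M|\lesssim R^2\kappa\lesssim R^2P$. If $|z-z'|>2R$, then one of $z,z'$ is farther than $R$ from $z(t)$. Hence \eqref{cons} gives
\[
\mathcal M'(t)=2M(u)P(t)-2|G(u)|^2+O(m(t,R)).
\]
With \eqref{tail}, for large $R$ and all $t_1<t_2$,
\[
\int_{t_1}^{t_2}P\lesssim R^2\big(P(t_1)+P(t_2)\big)+(t_2-t_1)e^{-cR}.
\]
Take $R=\frac2c\log T$. Since $P$ is bounded, $\int_{-2T}^{2T}P\lesssim\log^2T$. So there are $t_1\in[-2T,-T]$ and $t_2\in[T,2T]$ with $P(t_i)\lesssim T^{-1}\log^2T$. Using the inequality again, $\int_{-T}^TP\lesssim T^{-1}\log^4T$. Letting $T\to\infty$, we find $P\equiv0$, so $u_0\in\G$.
\end{proof}

\begin{proposition}\label{scat}
We have $\tau_c=\beta$. If a solution in $\K^+$ does not scatter in positive time, then $\dd(u(t))\to0$ as $t\to+\infty$, and $u$ scatters in negative time.
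\end{proposition}

\begin{proof}
Let $u_0\notin\mathcal S$ satisfy $\|u_0\|^2\le N$ and $S(u_0)\le\tau_c$. Then $G(u_0)=0$. Indeed, otherwise the Galilean boost $e^{-iz\cdot G(u_0)/M(u_0)}u_0$ would lie in $\K^+$ with action less than $\tau_c$, while its solution has the same $\X$ norm.

We claim that $\{u(t):t\ge0\}$ is precompact up to translations. The set $\mathcal T=\{t\ge0:\|u(t)\|_{L^r}>c_0\}$ is unbounded, by Lemma~\ref{pert}(iii). By Lemma~\ref{PS}, suitable translates of the $u(t)$, $t\in\mathcal T$, have a compact closure $\mathcal Z$. Since $\mathcal S$ is open, $\mathcal Z\cap\mathcal S=\emptyset$. So every solution starting in $\mathcal Z$ has $L^r$ norm larger than $c_0$ at some time $t\ge1$. By compactness and continuity of the flow, this time can be taken in a fixed interval $[1,T]$. Thus $\mathcal T$ has bounded gaps, and the claim follows.

Every limit of translates of $u(t_k)$, with $t_k\to+\infty$, now generates a solution to which Lemma~\ref{rig} applies. Hence $\dd(u(t))\to0$ and $S(u)=\beta$. If $u$ does not scatter in negative time either, then Lemma~\ref{rig} applies to $u$ itself, and $u_0\in\G$.

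It remains to prove that $\tau_c=\beta$. If $\tau_c<\beta$, there are solutions $u_k$ in $\K^+$ with $S(u_k)\le\tau_c+\frac1k$ and $\|u_k\|_{\X(\R)}\to\infty$. By Lemma~\ref{pert}(iii) we may assume $\|u_k(0)\|_{L^r}\ge c_0$. The limit given by Lemma~\ref{PS} has action at most $\tau_c$, and by Lemma~\ref{pert}(ii) it fails to scatter in one time direction. By the above its action is $\beta$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{S:main}

We first show that a solution which leaves the vicinity of $\G$ follows a threshold solution. We may assume that $\delta_0$ is small compared with $\sqrt N$.

\begin{lemma}\label{exit}
Let $u_k$ be solutions and $t_k>0$ be times such that
\[
\dd(u_k(0))\to0,\qquad\sup_{[0,t_k]}\dd(u_k)\le\delta_0,\qquad\inf_k\dd(u_k(t_k))>0 .
\]
Then $t_k\to\infty$ and, after extraction and translations, $u_k(t_k+t)\to U(t)$ in $B_1$ for all $t\le0$. Here $U$ is a solution that converges to a ground state as $t\to-\infty$. Moreover $U(0)\in\K^+\cap\mathcal S$ or $U(0)\in\K^-\cap\mathcal B$.
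\end{lemma}

\begin{proof}
Continuity of the flow and compactness of $\G$ give $t_k\to\infty$. We translate and extract so that $u_k(t_k)$ is within $\delta_0+o(1)$ of a fixed ground state and has a weak limit $U(0)$. By weak continuity, $u_k(t_k+t)\rightharpoonup U(t)$ for $t\le0$. Weak limits of ground states lie in $\G\cup\{0\}$. So for each $t\le0$, either $\dd(U(t))\le\delta_0$ or $\|U(t)\|\le\delta_0$. The first case holds at $t=0$, hence for all $t\le0$ by continuity.

Let $\psi_k=u_k(t_k)-U(0)$. Then $\|\psi_k\|\le2\delta_0+o(1)$ and $\beta=S(U)+S(\psi_k)+o(1)$. By \eqref{coer}, $S(U)\le\beta$. Lemma~\ref{conv}(ii), after time reversal, shows that $U$ converges to a ground state and that $S(U)=\beta$. Hence $\psi_k\to0$ by \eqref{coer}, and strong convergence at every $t\le0$ follows from continuity of the flow.

In particular $\dd(U(0))>0$, so $U(0)\in\K^+\cup\K^-$. In the first case $U$ does not scatter in negative time, so $U(0)\in\mathcal S$ by Proposition~\ref{scat}. In the second case $U(0)\in\mathcal B$ by Proposition~\ref{blow}(ii).
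\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $0<\delta\le\delta_1$ be so small that $\|u\|_{L^r}^r\ge N/2$ whenever $\dd(u)<\delta$. The three behaviors are then mutually exclusive. The sets $\mathcal S$ and $\mathcal B$ are open. So Lemma~\ref{exit}, applied at the first time when $\dd=\delta$, yields $\delta'\in(0,\delta)$ such that
\begin{equation}\label{onepass}
\dd(u_0)\le\delta'\quad\Longrightarrow\quad u_0\in\mathcal S\cup\mathcal B,\ \text{ or }\ \dd(u(t))<\delta\text{ for all }t\ge0 .
\end{equation}

(i) By time reversal and \eqref{onepass}, it suffices to consider positive times and solutions with $\dd(u(t))>\delta'$ on $[0,T_+)$. For small $\eps$, Lemma~\ref{var}(iii) leaves two cases. In the first, $\|u(t)\|^2>N$ and $P(u(t))\le-\eps_1$ on $[0,T_+)$, where $\eps_1>0$ depends only on $\delta'$. Then $u$ blows up if $\eps$ is small, by Proposition~\ref{blow}(i).

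In the second case, $\|u(t)\|^2<N$ for all $t\ge0$. We claim that $u$ scatters if $\eps$ is small. Otherwise there are such solutions $u_k$ with $u_k(0)\notin\mathcal S$ and $S(u_k)\le\beta+\frac1k$. By Lemma~\ref{pert}(iii) we may shift time forward so that $\|u_k(0)\|_{L^r}\ge c_0$. Since $\tau_c=\beta$, Lemma~\ref{PS} shows that, along a subsequence, translates of $u_k(0)$ converge to some $\varphi\in\K^+\setminus\mathcal S$. By Proposition~\ref{scat}, the solution with datum $\varphi$ enters $\{\dd<\delta'\}$ at some positive time. So does $u_k$ for large $k$, a contradiction.

(ii) Consider the two convex sets
\[
\mathcal C^\pm=\{Q+w:\ w\in\mathcal C_Q,\ \|w\|<\delta',\ \pm\ell_+(w)>0\}.
\]
By \eqref{onepass} and Lemma~\ref{cone}(i) with $\tilde u=Q$, they lie in the disjoint union of the open sets $\mathcal S$ and $\mathcal B$. For small $\tau>0$, the set $\mathcal C^\pm$ contains $(1\pm\tau)Q\in\K^\mp$. By Lemma~\ref{var}(i), solutions in $\K^+$ cannot blow up and solutions in $\K^-$ cannot scatter. By connectedness,
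\begin{equation}\label{half}
\mathcal C^+\subset\mathcal B,\qquad\mathcal C^-\subset\mathcal S .
\end{equation}

Fix a small $\rho>0$. For all sufficiently small $w\in\ker\ell_+$, the segment $\{Q+w+\tau e_+:|\tau|\le\rho\}$ starts in $\mathcal S$ and ends in $\mathcal B$. So it contains a point outside $\mathcal S\cup\mathcal B$, say at $\tau=g(w)$. By \eqref{onepass}, the corresponding solution stays in $\{\dd<\delta\}$ for all $t\ge0$. By Lemma~\ref{cone}(i), this point is unique, and $|g(w)-g(w')|\lesssim\|w-w'\|_{L^2}$. By connectedness, the points with $\tau<g(w)$ lie in $\mathcal S$ and those with $\tau>g(w)$ lie in $\mathcal B$.

(iii) We may assume $Q>0$. The continuous function
\[
\Theta(\varphi)=\dist(\varphi,B_1\setminus\mathcal B)-\dist(\varphi,B_1\setminus\mathcal S)
\]
is positive on $\mathcal B$ and negative on $\mathcal S$. By \eqref{onepass}, its zeros near $Q$ are $\delta$-trapped in positive time. For $(\tau_1,\tau_2)\in[-\rho,\rho]^2$ let $\varphi=Q+\tau_1e_++\tau_2e_-$. The behavior of $\varphi$ in negative time is that of $\bar\varphi=Q+\tau_2e_++\tau_1e_-$ in positive time. By \eqref{half}, the $i$-th component of the map
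\[
(\tau_1,\tau_2)\mapsto(\Theta(\varphi),\Theta(\bar\varphi))
\]
has the strict sign of $\tau_i$ on the sides $\tau_i=\pm\rho$. By the Poincar\'e--Miranda theorem, the image of this map contains a neighborhood of the origin. So all nine combinations of signs occur, for arbitrarily small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Fix $Q\in\G$ and $\rho=\min(\rho_0/2,\delta_0)$. Let $u_k(0)=(1\mp\frac1k)Q\in\K^\pm$. These data have action less than $\beta$. By Lemma~\ref{conv}(ii), there is a first time $t_k$ at which $\|u_k(t_k)-Q\|=\rho$. Lemma~\ref{conv}(i) gives
\begin{equation}\label{last}
\|u_k(t)-Q\|\lesssim\tfrac1k+\kappa(u_k(t)),\qquad0\le t\le t_k .
\end{equation}
In particular $\dd(u_k(t_k))\gtrsim\kappa(u_k(t_k))\gtrsim\rho$ for large $k$. So Lemma~\ref{exit} applies, and its proof shows that no translation is needed.

We obtain solutions $U^\pm$ in $\K^\pm$. In positive time, $U^+$ scatters and $U^-$ blows up. Passing to the limit in \eqref{last}, we get $\|U^\pm(t)-Q\|\lesssim\kappa(U^\pm(t))$ for $t\le0$. Hence $U^\pm(t)\to Q$ as $t\to-\infty$, exponentially by Lemma~\ref{conv}(ii). By Lemma~\ref{cone}(ii), these are the only nonconstant solutions with this limit, up to time translation. The solutions $Q^\pm$ are the time reversals of the solutions $U^\pm$ associated with $\bar Q$, multiplied by $e^{i\omega t}$ to return to \eqref{NLS}.

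Finally, let $u_0\in\K^\pm$, and suppose that $u$ neither scatters nor blows up in positive time. By Theorem~\ref{Th2}(i) it is $\delta$-trapped, so by Lemma~\ref{conv}(ii) it converges to some $Q\in\G$. It therefore coincides with $Q^\pm$ up to the stated symmetries. The same argument applies in negative time. Since solutions in $\K^+$ cannot blow up and solutions in $\K^-$ cannot scatter, (i) and (ii) follow.
\end{proof}

\end{document}
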